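\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
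\newcommand{\tS}{{\widetilde S}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\git}{/\hspace{-3pt}/}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\def\ka{K\"ahler}
\def\he{Hermite-Einstein}

\begin{document}

\title[Coarse Moduli Spaces of Polystable Bundles]{Coarse Moduli Spaces of Polystable Bundles\\ in the Category of All Complex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchdahl and Schumacher showed that the weak normalization of their classifying space for polystable vector bundles on a compact \ka\ manifold is a coarse moduli space in the weakly normal category, once its topology is prescribed. Both restrictions are removed in this article. The topology is determined by the families of polystable bundles, and the classifying space itself is a coarse moduli space in the reduced category. It is the reduction of a space that is a coarse moduli space in the category of all complex spaces and remains so after every base change. On a compact Gauduchon manifold a space with this last property exists if and only if the degree vanishes on $\Pic^0$.
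\end{abstract}

\maketitle

\section{Introduction}

Fix a compact \ka\ manifold $X$. Buchdahl and Schumacher \cite{BS1} turned the set of isomorphism classes of polystable holomorphic vector bundles on $X$ into a reduced complex space $\cM_{GIT}$, which is glued from analytic GIT-quotients of Kuranishi spaces. In \cite[Theorem~1]{BS2} they proved that the weak normalization $\wh\cM_{GIT}$ is a {\em coarse moduli space with distinguished topology} in the category of weakly normal spaces. That is, the natural bijection from $\wh\cM_{GIT}$ to a competing space is holomorphic, provided it is already known to be a homeomorphism. The topology is thus imported from gauge theory, and the structure sheaf is characterized only up to weak normalization.

The source of both restrictions is the shortage of families whose fibers are all polystable. A model is the action of $\C^*$ on $\C^2$ with weights $1$ and $-1$, whose quotient map is $(x,y)\mapsto xy$. The closed orbits fill out the set $\{xy\neq0\}\cup\{0\}$. Along a holomorphic map into this set, $xy$ never has a simple zero, so that no such map is a local section of the quotient map at the origin.

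It will be shown that polystable families nevertheless determine the moduli space completely (Theorem~\ref{th:main} and Corollary~\ref{co:ka}). A map from $\cM_{GIT}$ to a complex space is holomorphic as soon as it is holomorphic along all polystable families with reduced base. Neither continuity nor injectivity is assumed, and no weak normalization is taken. Furthermore $\cM_{GIT}$ is the reduction of a complex space $\fM$ that has the corresponding property for arbitrary parameter spaces, and keeps it after any base change. Such a space will be called a {\em universal} coarse moduli space. Finally the \ka\ hypothesis is replaced by the exact condition: on a compact Gauduchon manifold a universal coarse moduli space of polystable bundles exists if and only if the degree vanishes on $\Pic^0(X)$.

For projective $X$, Pavel and Toma \cite{PT} constructed a good moduli space of semistable bundles with locally free Seshadri graduation, whose points are the polystable bundles. Like the classical moduli spaces \cite{HL}, it is universal for transformations that are defined on {\em semistable} families. This does not answer the present question, where a transformation is given on polystable families only. The condition on the degree is the one under which Teleman \cite{Te} proved that stability is Zariski open. Gauge theoretic moduli spaces on class~VII surfaces that are not complex spaces are also recorded there.

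No families of filtrations are used. The argument rests on two facts about the quotient by a reductive group. First, every convergent sequence in the quotient has a subsequence that lifts to a convergent sequence in one holomorphic family of closed orbits. This is proved by alternating the slice theorem with rescaling. That form of induction is taken from the work on lifting curves over invariants \cite{AKLM,LMR} and goes back in spirit to Kirwan's partial desingularization \cite{Kir}. Second, the local ring of any curve in the quotient, reduced or not, embeds into that of a family of closed orbits which is finite over the curve. A version of Hartogs' theorem with nilpotents then leads from curves to the whole space.

\section{Complex Spaces and Curves}\label{se:curves}

Complex spaces need not be reduced, and no separation or countability axiom is presupposed. A {\em fat point} is a complex space with one point. Two holomorphic maps coincide if they agree on all fat points of their domain. An {\em arc} at $y\in Y$ is a holomorphic map germ $(\C,0)\to(Y,y)$. If $D\subset Y$ is analytic and $y$ lies in the closure of $Y\setminus D$, then some arc at $y$ is not contained in $D$ (curve selection).

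The weak normalization $\wh Y\to Y_\red$ is a finite homeomorphism. The holomorphic functions on $\wh Y$ are the continuous functions that are holomorphic at the regular points of $Y_\red$, and holomorphic maps lift to the weak normalizations (see \cite{Fi}).

For a finite module $N$ over an analytic local algebra, let $N^\wedge\supset N$ be its completion. The functor $N\mapsto N^\wedge/N$ is exact and vanishes on modules of finite length. In particular
\begin{equation}\label{eq:flat}
N^\wedge\cap N'=N\qquad\text{for finite modules } N\subset N'.
\end{equation}
This will be combined with two standard reductions for a germ $(Y,y)$.
\begin{itemize}
\item[(a)] A primary decomposition of $0\subset\cO_{Y,y}$ yields subspaces $Y_i$ with $\cO_Y\subset\bigoplus\cO_{Y_i}$ near $y$, such that every zero divisor of $\cO_{Y_i,y}$ is nilpotent.
\item[(b)] Let every zero divisor of $\cO_{Y,y}$ be nilpotent, and let $\pi:Y\to\Omega\subset\C^d$ be a finite map representing a Noether normalization, $\pi^{-1}(0)=\{y\}$. Then $\cO_{Y,y}$ is torsion-free over $\cO_{\Omega,0}$. After shrinking $\Omega$ there is therefore an embedding of $\cO_\Omega$-modules $\pi_*\cO_Y\subset\cO_\Omega^r$.
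\end{itemize}

A {\em formal function} on $Y$ is a family $f=(f_y)_{y\in Y}$ with $f_y\in\cO^\wedge_{Y,y}$. No relation between different points is required. It is called holomorphic if it consists of the Taylor expansions of an element of $\cO(Y)$.

\begin{lemma}\label{le:hartogs}
A formal function on $Y$ is holomorphic if its restriction to every locally closed complex subspace of dimension at most one is holomorphic.
\end{lemma}

\begin{proof}
The statement is local. By (a) and \eqref{eq:flat} the situation (b) can be assumed. The completion of $\pi_*\cO_Y$ at $x\in\Omega$ is the product of the rings $\cO^\wedge_{Y,y'}$ with $\pi(y')=x$. So the given formal function $f$ defines an $r$-tuple $F=(F_x)_{x\in\Omega}$ of formal functions on $\Omega$.

Let $\ell$ be the intersection of $\Omega$ with an affine line, and let $C=\pi^{-1}(\ell)$ be the inverse image as a complex space. The induced homomorphism $\pi_*\cO_C\to\cO_\ell^r$ takes $f|C$ to $F|\ell$. Hence $F|\ell$ is holomorphic. By Hartogs' theorem on separate analyticity, the map that sends $x$ to the constant term of $F_x$ is holomorphic on $\Omega$. Its Taylor series at $x$ agrees with $F_x$ on every line through $x$, and therefore equals $F_x$. Thus $F$ is holomorphic, and by \eqref{eq:flat} it is a section of $\pi_*\cO_Y$.
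\end{proof}

\begin{lemma}\label{le:arcs}
Let $(Y,y)$ be reduced and $f\in\cO^\wedge_{Y,y}$. If $\gamma^*f$ converges for every arc $\gamma$ at $y$, then $f\in\cO_{Y,y}$.
\end{lemma}

\begin{proof}
Again $Y$ can be assumed to be irreducible and as in (b), and it suffices to show that the image $F$ of $f$ in $(\cO^\wedge_{\Omega,0})^r$ converges. The map $\pi$ is unramified over the complement of a hypersurface. So for a dense open set of lines $\ell$ through $0$, the curve germ $C=\pi^{-1}(\ell)$ is reduced away from $y$. The homomorphism from $\cO_{C,y}$ to the normalization of its reduction then has kernel and cokernel of finite length. The hypothesis and the exactness of $N\mapsto N^\wedge/N$ imply that $f|C$ converges. Hence $F|\ell$ converges.

The rest is a classical argument. By Baire's theorem the homogeneous parts $F_k$ of $F$ satisfy $|F_k|\leq c^{k+1}$ on some closed ball, with center $v$ and radius $\varepsilon$ say. As $F_k(w)$ is the coefficient of $\zeta^k$ in $F_k(v+\zeta w)$, Cauchy's estimate gives the same bound for $|w|\leq\varepsilon$. So $F$ converges.
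\end{proof}

Arcs cannot tell a reduced space from its weak normalization, but curves with many branches can.

\begin{lemma}\label{le:redcurves}
Let $(T,s)$ be a reduced germ, $D\subset T$ a nowhere dense analytic subset, and $f\in\cO_{\wh T,s}$. Suppose that $f|C$ is holomorphic for every reduced curve germ $(C,s)\subset(T,s)$ with $C\cap D\subset\{s\}$. Then $f\in\cO_{T,s}$.
\end{lemma}

\begin{proof}
Assume that $\dim_sT>0$. Write $R=\cO_{T,s}\subset R'=\cO_{\wh T,s}$, and let $\fm$ be the maximal ideal of $R$. For each irreducible component $T_i$ of $(\wh T,s)$ choose a Noether normalization $\pi_i:T_i\to(\C^{d_i},0)$. Consider the curves $\pi_i^{-1}(\ell)$, where $\ell$ is a line spanned by a rational vector whose germ does not lie in $\pi_i(D\cap T_i)$. They are at most countable in number and do not meet $D\setminus\{s\}$. Enumerate them, and let $\fa_j\subset R'$ be the vanishing ideal of the union of the first $j$.

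Let $h\in(R')^\wedge$ be non-zero. Its restriction to some $T_i$ is non-zero. The ring $\cO^\wedge_{T_i,s}$ is a domain, because it is the completion of an analytic domain \cite{Na}, and it is finite over $\C[[x_1,\dots,x_{d_i}]]$. So $h|T_i$ divides a non-zero power series in the $x_j$. This series does not vanish on one of the lines $\ell$ above, and then $h$ does not vanish on the branches of $\pi_i^{-1}(\ell)$. Hence $\bigcap_j\fa_j^\wedge=0$.

By Chevalley's lemma \cite{Ch}, a decreasing sequence of ideals with zero intersection in a complete noetherian local ring tends to zero in the adic topology. So for each $k$ there is a $j$ with $\fa_j\subset\fm^kR'$. The hypothesis says that $f\in R+\fa_j$ for all $j$. Krull's intersection theorem for the finite $R$-module $R'/R$ yields $f\in R$.
\end{proof}

\section{Coarse Moduli Spaces}\label{se:coarse}

From now on $X$ is a compact connected complex manifold of dimension $n$ with a Gauduchon metric $\omega$, so $\partial\db\omega^{n-1}=0$. Degree, slope $\mu$ and stability refer to $\omega$, as in \cite{LT}. A bundle is polystable if it is a direct sum of stable bundles of equal slope. The degree is called {\em topological} if it vanishes on $\Pic^0(X)$. This holds if $d\omega^{n-1}=0$, in particular for \ka\ metrics. It holds for every Gauduchon metric if $\Pic^0(X)$ is compact.

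A {\em polystable family} over a complex space $Z$ is a holomorphic vector bundle $\cF$ on $X\times Z$ such that $\cF_z$ is polystable for every point $z\in Z$. The set of isomorphism classes of such families is denoted by $\cP(Z)$. Let $\cC$ be the category of all, of reduced, or of weakly normal complex spaces. A {\em transformation} $\theta:\cP\to\cQ$ on $\cC$, with values in a complex space $\cQ$, assigns to each $\cF\in\cP(Z)$ with $Z\in\cC$ a holomorphic map $\theta_\cF:Z\to\cQ$, compatibly with pull-back.

\begin{definition}\label{de:coarse}
A space $\cN\in\cC$ with a transformation $\eta:\cP\to\cN$ on $\cC$ is a coarse moduli space in $\cC$ if the following hold.
\begin{itemize}
\item[(i)] The map $\eta$ from isomorphism classes of polystable bundles to points of $\cN$ is bijective.
\item[(ii)] For each transformation $\theta:\cP\to\cQ$ on $\cC$ there is a unique holomorphic map $\chi:\cN\to\cQ$ with $\theta=\chi\circ\eta$.
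\end{itemize}
Let $\cC$ consist of all complex spaces. For a holomorphic map $Y\to\cN$ let $\cP_Y(Z)$ be the set of pairs $(\cF,\rho)$, where $\cF\in\cP(Z)$ and $\rho:Z\to Y$ lifts $\eta_\cF$. The coarse moduli space is universal if, for every $Y\to\cN$, the transformation $\cP_Y\to Y$, $(\cF,\rho)\mapsto\rho$, has property {\rm(ii)}.
\end{definition}

The last notion is that of a universally corepresented functor \cite[Def.~2.2.1]{HL}. In \cite[Def.~1]{BS2}, property (ii) is required only when the set-theoretic map $\chi$ is a homeomorphism.

There is a tautological candidate. Let $\fM$ be the set of isomorphism classes of polystable bundles, and for $\cF\in\cP(Z)$ let $c_\cF:Z\to\fM$ be the map $z\mapsto[\cF_z]$. A set $W\subset\fM$ is declared open if all sets $c_\cF^{-1}(W)$ are open. An element of $\cO_\fM(W)$ is a rule that assigns to each $\cF\in\cP(Z)$ with $c_\cF(Z)\subset W$ a function in $\cO(Z)$, compatibly with pull-back. Here $Z$ runs through all complex spaces. This makes $\fM$ a $\C$-ringed space and each $c_\cF$ a morphism. The question is whether $\fM$ is a complex space.

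\section{Summary of Previous Results}\label{se:prev}

\subsection{Quotients by reductive groups}\label{su:git}
Let a complex reductive group $G$, possibly disconnected, act linearly on a finite dimensional vector space $V$. Fix a hermitian norm that is invariant under a maximal compact subgroup $K$. Let $p:V\to V\git G$ be the quotient, and let $V^{ps}$ be the union of the closed orbits.
\begin{itemize}
\item[(G1)] Each fiber of $p$ contains exactly one closed orbit. It lies in the closure of every other orbit of the fiber and has smaller dimension. By Chevalley's theorem on images, $V^{ps}$ is therefore constructible.
\item[(G2)] A vector is {\em minimal} if it has least norm in its orbit. An orbit is closed if and only if it contains a minimal vector. The minimal vectors form a closed cone, on which $p$ is proper and surjective \cite{KN,Sch}.
\item[(G3)] Let $v\in V^{ps}$. The stabilizer $H$ of $v$ is reductive. Let $N$ be an $H$-invariant complement of the tangent space of $Gv$ at $v$. By Luna's slice theorem \cite{Lu1} there is a saturated open neighborhood $N_0$ of $0\in N$ such that $w\mapsto v+w$ induces a locally biholomorphic map $N_0\git H\to V\git G$ and takes closed $H$-orbits in $N_0$ into $V^{ps}$.
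\item[(G4)] For a Stein open set $W\subset V\git G$, the set $p^{-1}(W)$ is Stein and $\cO(p^{-1}(W))^G=\cO(W)$ \cite{Lu2}. Averaging over $K$ is an $\cO(W)$-linear projection onto this algebra. It preserves the space of sections of any invariant coherent ideal, because that space is closed.
\item[(G5)] Let $B\subset V\git G$ be open, and let $\tS\subset p^{-1}(B)$ be a closed invariant complex subspace with ideal $\cI$. Then $\cJ=(p_*\cI)^G\subset\cO_B$ is coherent \cite{Ro}. The subspace of $B$ that it defines is denoted by $\tS\git G$. Its underlying set is $p(\tS)$, which is closed by (G1) and (G2).
\end{itemize}
For reduced $\tS$ this is the analytic GIT-quotient of \cite[Sec.~2]{BS1}. For the non-reduced case see also \cite[Sec.~2]{To}.

\subsection{Bundles on Gauduchon manifolds}
For a $\db$-closed $(0,1)$-form $b$, let $L_b$ be the trivial line bundle with the operator $\db+b$. On harmonic forms, $b\mapsto L_b$ is the universal covering of $\Pic^0(X)$, and $b\mapsto\deg L_b$ is real linear.
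\begin{itemize}
\item[(H1)] Polystable bundles carry \he\ metrics \cite{UY,LY}. Duals, tensor products and exterior powers of \he\ bundles are \he. Holomorphic sections of a \he\ bundle of degree $\leq0$ are parallel \cite[Ch.~2]{LT}.
\item[(H2)] Let $\cF$ be a holomorphic vector bundle on $X\times Z$ and $d\in\mathbb R$. The set of all $(z,L)\in Z\times\Pic(X)$ with $\deg L\geq d$ and $\Hom(L,\cF_z)\neq0$ is proper over $Z$. This is proved in \cite[Sec.~2.1]{Te} for manifolds $Z$, and follows in general by resolving the singularities of $Z_\red$.
\item[(H3)] Let $\db_\nu\to\db$ be a smoothly convergent sequence of semi-connections on a fixed bundle, and let $\db_\nu\sigma_\nu=0$ for sections with $\|\sigma_\nu\|_{L^2}=1$. By elliptic estimates, a subsequence converges smoothly to a section $\sigma\neq0$ with $\db\sigma=0$.
\end{itemize}

\subsection{Kuranishi families}\label{su:kur}
Let $E_0$ be polystable, with \he\ connection $d_0=\partial_0+\db_0$. Write $E_0=\bigoplus V_j\otimes E_j$ with pairwise non-isomorphic stable bundles $E_j$, so that $G=\Aut(E_0)=\prod GL(V_j)$. Let $V$ be the space of harmonic $(0,1)$-forms with values in $\End E_0$, let $\Pi$ be the harmonic projection, and let $\mathsf G$ be the Green operator. By (H1) the holomorphic endomorphisms of $E_0$ are parallel. Multiplication by them, from either side, commutes with $\db_0$, $\db_0^*$, $\Pi$ and $\mathsf G$.

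For $\alpha$ in a small ball $U\subset V$ around $0$, Kuranishi's series
\begin{equation}\label{eq:kur}
a(\alpha)=\sum_{k\geq1}a_k(\alpha),\qquad a_1=\alpha,\qquad a_k=-\db_0^*\,\mathsf G\sum_{i+j=k}a_i\wedge a_j
\end{equation}
converges. Its sum is smooth on $X\times U$ and holomorphic in $\alpha$, and it satisfies $\db_0^*a(\alpha)=0$ and $\Pi a(\alpha)=\alpha$. Let $S\subset U$ be the complex subspace, possibly non-reduced, defined by $\Psi=\Pi(a\wedge a)$. For $\alpha\in S$ the operator $\db_0+a(\alpha)$ defines a holomorphic bundle $E_\alpha$. If $U$ is small enough, there is a vector bundle $\cE$ on $X\times S$ with the following properties.
\begin{itemize}
\item[(K1)] For a map $\phi:A\to S$ from a fat point, $\phi^*\cE$ is defined by the operator $\db_0+a\circ\phi$ with coefficients in $\cO(A)$.
\item[(K2)] Let $\cF$ be a vector bundle on $X\times Z$ with $\cF_z\simeq E_\alpha$, $\alpha\in S$. Then over a neighborhood of $z$ one has $\cF\simeq\phi^*\cE$ for a holomorphic map $\phi$ to $S$ with $\phi(z)=\alpha$.
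\end{itemize}
The existence and semi-universality of $\cE$ over non-reduced bases are due to Miyajima \cite[\S\S1, 2]{Mi}. For $\alpha\neq0$, (K2) is the openness of versality \cite{Bi,Fl}.

The polynomials $a_k$ are $G$-equivariant. As in \cite[Theorem~1]{BS0}, it follows that
\begin{equation}\label{eq:equiv}
a(g\alpha)=g\,a(\alpha)\,g^{-1}\qquad\text{whenever } \alpha,\ g\alpha\in U.
\end{equation}
So $\Psi$ extends equivariantly to $\wt U=G\cdot U$, where it defines an invariant subspace $\tS$ with $\tS\cap U=S$. The infimum of the norm on an orbit $Gv$ is the norm of the minimal vectors over $p(v)$. By (G2), $\wt U=p^{-1}(B)$ for an open set $B$. Thus $\tS\git G$ is defined. In the \ka\ case the reductions of these spaces are the local models of $\cM_{GIT}$.

\section{Families of Closed Orbits}\label{se:orbits}

No bundles occur in this section. Let $\tS$ be any space as in (G5), and put $M=\tS\git G$. For a holomorphic map $Y\to M$ let
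$$
q:\tS_Y=Y\times_M\tS\longrightarrow Y
$$
be the projection, where $G$ acts on the second factor. A point of $\tS_Y$ is called {\em polystable} if its second component lies in $V^{ps}$. Over each point of $Y$ the polystable points form one orbit. A holomorphic map $\phi:Z\to\tS_Y$ is called polystable if it takes every point of $Z$ to a polystable point.

\subsection{Lifting of sequences}

\begin{lemma}\label{le:seq}
Let $m_\nu\to m$ in $V\git G$. After passing to a subsequence, there are a complex manifold $Z$, a holomorphic map $\phi:Z\to V$ with values in $V^{ps}$, and a convergent sequence $z_\nu\to z$ in $Z$ such that $p(\phi(z_\nu))=m_\nu$.
\end{lemma}

\begin{proof}
By induction on the dimension and the number of components of $G$, the lemma can be assumed for all representations of proper reductive subgroups. Write $m=p(v)$ with $v\in V^{ps}$.

Suppose first that the stabilizer $H$ of $v$ differs from $G$. By (G3) a tail of the sequence lifts to a sequence in $N_0\git H$ that converges to the image of $0$. The induction hypothesis provides $\phi':Z\to N$ and $z_\nu\to z$. As $N_0$ is saturated, it contains $\phi'(z)$. Replace $Z$ by $\phi'^{-1}(N_0)$ and put $\phi=v+\phi'$.

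Suppose now that $v$ is fixed. Split $V=V^G\oplus V'$ equivariantly, so that $V\git G=V^G\times V'\git G$. Write $m_\nu=p(u_\nu+w_\nu)$ with $u_\nu\in V^G$ and minimal vectors $w_\nu\in V'$. Then $u_\nu\to v$, and $w_\nu\to0$ by (G2). If infinitely many $w_\nu$ vanish, take $Z=V^G$. Otherwise put $t_\nu=\|w_\nu\|$. A subsequence of $w_\nu/t_\nu$ converges to a minimal unit vector of $V'$. This vector has a closed orbit and is not fixed. The first case therefore yields $\phi':Z'\to V'$ with values in closed orbits, and $z'_\nu\to z'$ with $p(\phi'(z'_\nu))=p(w_\nu/t_\nu)$. Define
$$
\phi:V^G\times\C\times Z'\to V,\qquad \phi(u,t,\zeta)=u+t\,\phi'(\zeta).
$$
All values of $\phi$ have closed orbits, including those with $t=0$. The points $(u_\nu,t_\nu,z'_\nu)$ converge to $(v,0,z')$. They lie over $m_\nu$, because the algebra of invariants is graded.
\end{proof}

\begin{proposition}\label{pr:top}
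Let $Y\to M$ be holomorphic.
\begin{itemize}
\item[(i)] A set $W\subset Y$ is open if $(q\phi)^{-1}(W)$ is open for every polystable map $\phi:Z\to\tS_Y$ with $Z$ weakly normal.
\item[(ii)] For every arc $\gamma$ in $Y$ there are a polystable arc $\phi$ in $\tS_Y$ and a non-constant germ $\rho:(\C,0)\to(\C,0)$ with $q\phi=\gamma\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y_\nu\to y$ in $Y$, and apply Lemma~\ref{le:seq} to the images in $V\git G$. By (G1), the space $\tS$ contains the closed orbit over each point of $M$. So $(z_\nu,y_\nu)\to(z,y)$ defines a convergent sequence in the fiber product $Z\times_V\tS_Y$. The projection of this space to $\tS_Y$ is polystable, and the space can be replaced by its weak normalization. Taking $y\in W$ and $y_\nu\notin W$ gives a contradiction, which proves (i).

For (ii), apply the same construction with $Y$ replaced by a disc on which $\gamma$ is defined, and with $0\neq y_\nu\to0$. Curve selection gives the arc.
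\end{proof}

Statement (ii) is an analytic form of the valuative criterion for good moduli spaces, see \cite[Appendix~A]{AHH} and \cite{BIS}.

\subsection{Weakly normal and reduced parameter spaces}

\begin{proposition}\label{pr:red}
Let $f:M\to\C$ be a map of sets.
\begin{itemize}
\item[(i)] If $fp\phi$ is holomorphic for all polystable maps $\phi:Z\to\tS$ with $Z$ weakly normal, then $f$ is holomorphic on $\wh M$.
\item[(ii)] If this holds for all reduced $Z$, then $f$ is holomorphic on $M_\red$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:top}, the function $f$ is continuous, and for every arc $\gamma$ the function $f\gamma\rho$ is holomorphic for some non-constant $\rho$. So $f\gamma$ is holomorphic. Hence $f$ is holomorphic on the regular locus, which proves (i).

For (ii), write $\tS\cap V^{ps}$ by (G1) as a finite union of sets $T_i\setminus D_i$, where $D_i\subset T_i$ are closed analytic subsets of $p^{-1}(B)$. After discarding irreducible components, $D_i$ is nowhere dense in $T_i$. The closure $T=\bigcup T_i$ of $\tS\cap V^{ps}$ is then an invariant analytic set, $D=\bigcup D_i$ is nowhere dense in $T$, and $T\setminus D\subset V^{ps}$. Give $T$ the reduced structure.

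By (i) the function $fp$ is holomorphic on $\wh T$. Let $s\in T$ be polystable. The inclusion of a reduced curve germ $(C,s)\subset(T,s)$ with $C\cap D\subset\{s\}$ is a polystable map. So Lemma~\ref{le:redcurves} shows that $fp$ is holomorphic on $T$ near $s$. The set of points of $T$ near which $fp$ is not holomorphic is closed and invariant, and it contains no closed orbit. By (G1) it is empty.

Over a Stein open set $W\subset B$, extend $fp$ from $T$ to $p^{-1}(W)$ and average over $K$. The result is an element of $\cO(W)$ whose values on $M\cap W=p(T)\cap W$ are those of $f$.
\end{proof}

\subsection{Arbitrary parameter spaces}

\begin{lemma}\label{le:base}
\begin{itemize}
\item[(i)] Let $A\to M$ be a map from a fat point, and let $T\subset\tS_A$ be a closed invariant subspace. Then $q^*:\cO(A)\to\cO(T)^G$ is surjective.
\item[(ii)] For every $Y\to M$ and every polystable point $s\in\tS_Y$, the map $q^*:\cO_{Y,q(s)}\to\cO_{\tS_Y,s}$ is injective.
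\end{itemize}
\end{lemma}

\begin{proof}
Put $R=\cO(A)$, and choose a Stein neighborhood $W\subset B$ of the image of $A$. Coordinates on $V\git G$ give finitely many equations $e_i\in R\otimes\cO(W)$ for the graph of $A\to W$. The subspace $\tS_A$ of the Stein space $A\times p^{-1}(W)$ is defined by $R\otimes\cI$ and the $e_i$. An invariant function on $T$ extends to this Stein space, and after averaging the extension lies in $R\otimes\cO(W)$. Modulo the $e_i$ it lies in $R$. This is (i).

Suppose that $r\in R$ vanishes on $\tS_A$. By Cartan's Theorem~B, $r=h+\sum h_ie_i$ with a section $h$ of $R\otimes\cI$. After averaging, $h\in R\otimes\cJ(W)$ and $h_i\in R\otimes\cO(W)$. Restriction to the graph gives $r=0$, because $A$ is mapped into the subspace $M$. So for $r\neq0$ the support of $q^*r$ is a non-empty closed invariant subset of $\tS_A$. By (G1) it contains the closed orbit. This proves (ii) for fat points. The general case follows by applying this to all infinitesimal neighborhoods of $q(s)$ in $Y$.
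\end{proof}

\begin{proposition}\label{pr:desc}
Let $Y\to M$ be holomorphic. Suppose that a function $f_\phi\in\cO(Z)$ is given for every polystable map $\phi:Z\to\tS_Y$, such that
$$
f_{\phi\circ\lambda}=\lambda^*f_\phi\quad\text{and}\quad f_{g\phi}=f_\phi
$$
for all holomorphic maps $\lambda:Z'\to Z$ and all $g\in G$. Then there is a unique $f\in\cO(Y)$ with $f_\phi=(q\phi)^*f$ for all $\phi$.
\end{proposition}

\begin{proof}
The inclusion of a fat point supported at a polystable point is a polystable map. So uniqueness follows from Lemma~\ref{le:base}(ii). The function $f$ is first constructed formally, and then tested on curves.

{\em Step 1.} Let $A\subset Y$ be a fat point. Let $O\subset\tS_A$ be the closed orbit, and let $O_k\subset\tS_A$ be defined by the $k$-th power of the vanishing ideal of $O$. By Lemma~\ref{le:base}(i), the map $\cO(A)\to\cO(O_k)^G$ is surjective. Its kernels decrease with $k$, and they have zero intersection by Lemma~\ref{le:base}(ii) and Krull's theorem. As $\cO(A)$ has finite dimension, the map is bijective for large $k$.

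The inclusion $\iota_k:O_k\to\tS_Y$ is polystable, and $g^*f_{\iota_k}=f_{g\iota_k}=f_{\iota_k}$ for $g\in G$. Hence there is a unique $f_A\in\cO(A)$ that pulls back to $f_{\iota_k}$ for all $k$. By uniqueness, the $f_A$ are compatible with inclusions of fat points. They define a formal function $f$ on $Y$. Every polystable map from a fat point factors through one of the spaces $O_k$, for a suitable $A$. Therefore
\begin{equation}\label{eq:formal}
f_\phi=(q\phi)^*f\quad\text{as formal functions, for every polystable map }\phi.
\end{equation}
By Lemma~\ref{le:hartogs} it remains to show that $f|C$ is holomorphic near $y$, whenever $C\subset Y$ is a locally closed subspace with $\dim_yC=1$.

{\em Step 2.} Fix a polystable point $s\in\tS_C$ over $y$, and write $R=\cO_{C,y}\subset P=\cO_{\tS_C,s}$. The claim is that there is a subspace $(Z,s)\subset(\tS_C,s)$ consisting of polystable points such that $R\to\cO_{Z,s}$ is finite and injective.

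Let $C_i$ be the branches of $C$ at $y$, with prime ideals $\fp_i\subset R$. By Proposition~\ref{pr:top}(ii) there are polystable arcs in $\tS_C$ that cover the $C_i$. After translation by elements of $G$ they are arcs at $s$. Their images are irreducible curve germs $\Gamma_i$ with $\Gamma_i\cap q^{-1}(y)=\{s\}$. The corresponding prime ideals $\fq_i\subset P$ satisfy $\fq_i\cap R=\fp_i$.

The homomorphism $R_{\fp_i}\to P_{\fq_i}$ is injective. Indeed, let $h\in R$ be annihilated by an element of $P\setminus\fq_i$. Then the germ of $q^*h$ vanishes at all points of $\Gamma_i\setminus\{s\}$ near $s$. These points are polystable. By Lemma~\ref{le:base}(ii), the germ of $h$ vanishes at all points of $C_i\setminus\{y\}$ near $y$. So the annihilator of $h$ is not contained in $\fp_i$, which means that $h=0$ in $R_{\fp_i}$.

Put $I=\bigcap\fq_i$ and $J_k=R\cap I^k$. The ring $R_{\fp_i}$ is artinian. So Krull's theorem in $P_{\fq_i}$ gives $R_{\fp_i}\cap\fq_i^kP_{\fq_i}=0$ for large $k$. For such $k$ the ideal $J_k$ vanishes at all $\fp_i$ and has finite length. Since also $\bigcap_kJ_k=0$, it follows that $J_k=0$ for some $k$. Let $Z$ be defined by $I^k$. Its underlying set $\bigcup\Gamma_i$ consists of polystable points and meets $q^{-1}(y)$ only in $s$. This proves the claim.

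{\em Step 3.} Choose representatives such that $\pi=q|Z:Z\to C$ is finite and $\cO_C\subset\pi_*\cO_Z$. The inclusion $\iota:Z\to\tS_Y$ is polystable, and $f_\iota$ is a section of $\pi_*\cO_Z$. By \eqref{eq:formal}, its expansion at any $c\in C$ is the element $(f|C)_c$ of $\cO^\wedge_{C,c}$. By \eqref{eq:flat} it is a section of $\cO_C$. Hence $f|C$ is holomorphic.
\end{proof}

\section{Deformations of Polystable Bundles}\label{se:def}

The notation of Section~\ref{su:kur} is resumed. The ball $U$ will be shrunk finitely many times. For \ka\ manifolds and reduced parameter spaces, the results of the next two subsections go back to \cite[Theorems~2, 3 and 4.7]{BS0}. Proofs are given because they are needed here with nilpotents and for Gauduchon metrics. There is a constant $c$ such that
\begin{equation}\label{eq:poinc}
\|w\|_{L^2}\leq c\,\|\db_0w\|_{L^2}
\end{equation}
for all sections $w$ of $\End E_0$ that are orthogonal to the parallel sections.

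\subsection{Isomorphisms}

\begin{lemma}\label{le:iso}
Let $U$ be small enough. If $\phi,\phi':Z\to S$ are holomorphic maps with $\phi^*\cE\simeq\phi'^*\cE$, then $p\phi=p\phi'$.
\end{lemma}

\begin{proof}
It suffices to treat a fat point $Z$, with ring $R$ and maximal ideal $\fm$. Write $a,a'$ for $a\circ\phi$, $a\circ\phi'$. By (K1) the isomorphism is an invertible smooth section $u$ of $\End E_0\otimes R$ with $\db_0u+a'u-ua=0$. Decompose $u=u_0+u_1$, where $u_0$ is parallel and the components of $u_1$ are orthogonal to the parallel sections. The $R$-linear operator
$$
Dw=\db_0^*(\db_0w+a'w-wa)
$$
annihilates $u$. It also annihilates $u_0$, because $a$ and $a'$ are $\db_0^*$-closed. So $Du_1=0$.

For $R=\C$, the inner product with $u_1$ gives
$$
\|\db_0u_1\|_{L^2}\leq(\sup|a|+\sup|a'|)\,\|u_1\|_{L^2}.
$$
For small $U$ this forces $u_1=0$ by \eqref{eq:poinc}. For general $R$, the same argument shows that $u_1\equiv0$ modulo $\fm^k$ implies $u_1\equiv0$ modulo $\fm^{k+1}$. Hence $u=u_0$ is an $R$-valued point of $G$, and $a'=uau^{-1}$. Applying $\Pi$ gives $\phi'=u\phi u^{-1}$, and so $p\phi'=p\phi$.
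\end{proof}

\subsection{Polystability}

\begin{lemma}\label{le:sub}
Let $U$ be small enough and $\alpha\in S$. Then every non-zero subsheaf $F\subset E_\alpha$ with torsion-free quotient and $\mu(F)\geq\mu(E_0)$ is a subbundle that is parallel for $d_0$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $F_\nu\subset E_{\alpha_\nu}$ of a fixed rank $k$ with $\alpha_\nu\to0$. They define non-zero maps $\sigma_\nu:\det F_\nu\to\Lambda^kE_{\alpha_\nu}$ whose values are decomposable. By (H2) and (H3), after scaling and passing to a subsequence, $\det F_\nu$ converges in $\Pic(X)$ to a line bundle $L$, and $\sigma_\nu$ converges smoothly to a non-zero holomorphic map $\sigma:L\to\Lambda^kE_0$.

As $\deg L\geq k\mu(E_0)$, the map $\sigma$ is parallel by (H1). It has no zeros and defines a parallel subbundle $F_0\subset E_0$. So for large $\nu$ the map $\sigma_\nu$ has no zeros either, and defines a holomorphic subbundle of $E_{\alpha_\nu}$. This subbundle agrees generically with $F_\nu$. Both have torsion-free quotient, hence they are equal. Moreover $F_\nu$ is the graph of a smooth map $\xi:F_0\to F_0^\perp$ with $|\xi|\leq1$.

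Write $a=a(\alpha_\nu)$ in blocks with respect to $F_0\oplus F_0^\perp$. The graph is holomorphic, that is
$$
\db_0\xi+Q(\xi)=0,\qquad Q(\xi)=a_{21}+a_{22}\xi-\xi a_{11}-\xi a_{12}\xi.
$$
Let $\xi_0$ be the $L^2$-projection of $\xi$ to the parallel sections, and $\xi_1=\xi-\xi_0$. Then $|\xi_0|\leq1$, and $\db_0^*Q(\xi_0)=0$ because all blocks of $a$ are $\db_0^*$-closed. Therefore
$$
\|\db_0\xi_1\|_{L^2}^2=-\langle Q(\xi)-Q(\xi_0),\db_0\xi_1\rangle
\leq4\sup|a|\;\|\xi_1\|_{L^2}\|\db_0\xi_1\|_{L^2}.
$$
For large $\nu$, \eqref{eq:poinc} gives $\xi_1=0$. So $F_\nu$ is parallel, a contradiction.
\end{proof}

\begin{proposition}\label{pr:ps}
Let the degree be topological, $U$ small enough, and $\alpha\in S$. Then $E_\alpha$ is polystable if and only if $\alpha\in V^{ps}$.
\end{proposition}

\begin{proof}
The space $V=\bigoplus_{j,k}\Hom(V_j,V_k)\otimes H^1(X,E_j^*\otimes E_k)$ is a space of representations of a quiver. Its closed orbits are those of the semisimple representations \cite[\S3]{King}. The parallel subbundles of $E_0$ are the images of holomorphic endomorphisms, so they are the bundles $F=\bigoplus W_j\otimes E_j$ with $W_j\subset V_j$. The subrepresentations of $\alpha$ correspond to those $F$ that are preserved by the form $\alpha$.

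By \eqref{eq:kur} and $\alpha=\Pi a(\alpha)$, a parallel subbundle $F$ is preserved by $\alpha$ if and only if it is preserved by $a(\alpha)$. The latter means that $F$ is holomorphic in $E_\alpha$. In this case the two holomorphic structures on $\det F$ differ by an element of $\Pic^0(X)$, so $F$ has slope $\mu(E_0)$ in $E_\alpha$. In particular $\mu(E_\alpha)=\mu(E_0)$.

Together with Lemma~\ref{le:sub}, this identifies the non-zero subrepresentations of $\alpha$ with the subsheaves of $E_\alpha$ that have torsion-free quotient and slope at least $\mu(E_\alpha)$. All of these have slope exactly $\mu(E_\alpha)$. The identification respects inclusions and direct sums. So simple subrepresentations correspond to stable subbundles, and the claim follows.
\end{proof}

\subsection{Separation}

\begin{lemma}\label{le:sep}
Let the degree be topological. Let $E_0,E'_0$ be polystable, with Kuranishi spaces $S,S'$. Suppose that $E_{\alpha_\nu}\simeq E'_{\alpha'_\nu}$ for sequences $\alpha_\nu\to0$ in $S$ and $\alpha'_\nu\to0$ in $S'$. Then $E_0\simeq E'_0$.
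\end{lemma}

\begin{proof}
The bundles have the same rank $r$ and the same slope. Let $g_\nu$ be isomorphisms. By (H3) and (H1), after passing to a subsequence, positive multiples of $\Lambda^kg_\nu$ converge to a non-zero parallel map $\sigma_k:\Lambda^kE_0\to\Lambda^kE'_0$, for each $k=1,\dots,r$.

Fix $x\in X$. Choose orthonormal bases of the two fibers in which $g_\nu(x)$ is diagonal with non-increasing positive entries. These bases can be assumed to converge, to $(e_i)$ and $(e'_i)$. Identify the fibers by $e_i\mapsto e'_i$. Then $\sigma_k(x)$ is diagonal with non-negative entries. Its largest entry is positive and belongs to $e_1\wedge\dots\wedge e_k$.

Let $h,h'$ be the holonomies of the two \he\ connections along a loop at $x$. They are unitary, and $\sigma_k(x)\,\Lambda^kh=\Lambda^kh'\,\sigma_k(x)$. So $\sigma_k(x)^2=\sigma_k(x)^*\sigma_k(x)$ commutes with $\Lambda^kh$, and so does its non-negative square root $\sigma_k(x)$. Hence $\Lambda^kh$ and $\Lambda^kh'$ agree on the image of $\sigma_k(x)$. Thus $h^{-1}h'$ fixes $e_1\wedge\dots\wedge e_k$ for every $k$. It is unitary and unipotent, so $h=h'$. The connections have the same holonomy along all loops and are therefore isomorphic.
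\end{proof}

\section{Existence of the coarse moduli space}\label{se:main}

The main theorem concerns the ringed space $\fM$ of Section~\ref{se:coarse}.

\begin{theorem}\label{th:main}
On a compact connected Gauduchon manifold, a universal coarse moduli space of polystable vector bundles exists if and only if the degree is topological. In this case the following hold.
\begin{itemize}
\item[(i)] $\fM$ is a Hausdorff complex space. It is the universal coarse moduli space in the category of all complex spaces.
\item[(ii)] $\fM_\red$ is the coarse moduli space in the reduced category, and $\wh\fM$ is the coarse moduli space in the weakly normal category.
\item[(iii)] In each of the three categories, the topology is the quotient topology induced by the polystable families.
\end{itemize}
\end{theorem}

\subsection{Outline of the proof}
If the degree is topological, Section~\ref{se:def} translates polystable families locally into polystable maps. The results of Section~\ref{se:orbits} then identify the quotients $\tS\git G$ with open subspaces of $\fM$ and give the universal properties. Since $\fM$ is defined globally, no gluing is needed. In the other direction, a universal coarse moduli space is shown to contain an arc along which the degrees of two line bundles move apart. Such an arc would have to come from a polystable family, which the open mapping theorem excludes.

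\subsection{Sufficiency}
Let the degree be topological. Fix a polystable bundle $E_0$ and a ball $U$ for which the results of Section~\ref{se:def} hold. Put $M=\tS\git G$ and define
$$
j:M\to\fM,\qquad j(p(\alpha))=[E_\alpha]\quad\text{for }\alpha\in S\cap V^{ps}.
$$
This map is well defined by (G1), \eqref{eq:equiv} and Proposition~\ref{pr:ps}. It is injective by Lemma~\ref{le:iso}. Two observations will be used repeatedly.
\begin{itemize}
\item[$(*)$] Let $\cF$ be a polystable family with $c_\cF(z)\in j(M)$. By (K2), $\cF\simeq\phi^*\cE$ near $z$. The map $\phi$ is polystable by Proposition~\ref{pr:ps}, so $c_\cF=jp\phi$ near $z$. By Lemma~\ref{le:iso}, the holomorphic map $p\phi$ depends only on $\cF$.
\item[$(**)$] Let $\phi:Z\to\tS$ be polystable. Locally on $Z$ there is a $g\in G$ such that $g\phi$ maps into $S$, and $(g\phi)^*\cE$ is a polystable family. By (K1) and \eqref{eq:equiv}, different choices of $g$ give families that are isomorphic over every fat point. So a transformation, or a section of $\cO_\fM$, takes the same value on them. These values glue over $Z$. The result is compatible with pull-back and does not change if $\phi$ is translated by an element of $G$.
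\end{itemize}

\begin{proposition}\label{pr:chart}
The map $j$ is an isomorphism of $M$ onto an open ringed subspace of $\fM$. It identifies $c_\cF$ with the map $p\phi$ of $(*)$.
\end{proposition}

\begin{proof}
By $(*)$ the map $j$ is open. If $W\subset\fM$ is open, then by $(**)$ the inverse image of $j^{-1}(W)$ under $p\phi$ is open for every polystable map $\phi$. So $j$ is continuous by Proposition~\ref{pr:top}(i).

Let $W\subset M$ be open. By $(*)$ a function $f\in\cO(W)$ defines the section $\cF\mapsto(p\phi)^*f$ of $\cO_\fM$ over $j(W)$. Conversely, by $(**)$ a section of $\cO_\fM$ over $j(W)$ gives functions $f_\phi$ as in Proposition~\ref{pr:desc}, with $Y=W$. So it comes from exactly one $f\in\cO(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, {\rm(i)--(iii)}]
By Proposition~\ref{pr:chart}, $\fM$ is a complex space and all maps $c_\cF$ are holomorphic. As $U$ can be taken arbitrarily small, two points without disjoint neighborhoods satisfy the hypothesis of Lemma~\ref{le:sep}. So $\fM$ is Hausdorff. Statement (iii) follows from Proposition~\ref{pr:top}(i) and $(**)$.

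Let $Y\to\fM$ be holomorphic, and let $\theta:\cP_Y\to\cQ$ be a transformation. It suffices to prove existence and uniqueness of $\chi:Y\to\cQ$ when $Y$ is mapped into one chart $M$, since the local solutions then glue. Each point of $Y$ underlies exactly one element of $\cP_Y$ over a reduced point. This determines $\chi$ as a map of sets.

As in $(**)$, every polystable map $\phi:Z\to\tS_Y$ yields a holomorphic map $\theta_\phi:Z\to\cQ$, whose underlying map is $\chi q\phi$. So $\chi$ is continuous by Proposition~\ref{pr:top}(i). Let $h$ be holomorphic on an open set $\cQ'\subset\cQ$. Proposition~\ref{pr:desc}, applied over $\chi^{-1}(\cQ')$ to the functions $\theta_\phi^*h$, gives a unique function $\chi^*h$ that pulls back to all of them. By uniqueness, $h\mapsto\chi^*h$ is a homomorphism of sheaves of $\C$-algebras. So there is exactly one holomorphic map $\chi$ with $\chi q\phi=\theta_\phi$ for all $\phi$. By $(*)$ every element of $\cP_Y$ arises locally from some $\phi$. This proves (i).

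Now let $\theta:\cP\to\cQ$ be a transformation on the weakly normal or on the reduced category. It defines a map of sets $\chi:\fM\to\cQ$, which is continuous by (iii). Apply Proposition~\ref{pr:red} to the functions $h\circ\chi$ on open subsets of the charts, where $h$ is a local holomorphic function on $\cQ$. It shows that $\chi$ is holomorphic on $\wh\fM$ or on $\fM_\red$, respectively. Holomorphic maps from reduced spaces are determined by their values, so $\chi$ is unique and induces $\theta$. Finally $c_\cF$ factors through $\fM_\red$ if its domain is reduced, and through $\wh\fM$ if its domain is weakly normal. This proves (ii).
\end{proof}

\subsection{Necessity}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Suppose that the degree is not topological, and that $\eta:\cP\to\cN$ is a universal coarse moduli space. The real linear form $b\mapsto\deg L_b$ is non-zero. So there is a harmonic form $b$ with
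$$
\deg L_{tb}=\re t\qquad\text{for all }t\in\C,
$$
and there is a non-trivial line bundle $L$ of degree zero. Take $E_0=\cO_X\oplus L$, and let $o\in\cN$ be its class. Here $G=\C^*\times\C^*$ and $V=V^G\oplus V_+\oplus V_-$, where $V^G$ consists of the diagonal forms and $V_\pm$ are the two off-diagonal parts. The map
$$
I(u,x,y)=(u,\,x\otimes y)\in V^G\oplus(V_+\otimes V_-)
$$
is polynomial and invariant. For a family $\cF$ with $\cF_z\simeq E_0$, write $\cF\simeq\phi^*\cE$ near $z$ and put $I_\cF=I\circ\phi$. By Lemma~\ref{le:iso}, this does not depend on $\phi$.

Let $A\subset\cN$ be a fat point at $o$. All fibers of a family in $\cP_A$ are isomorphic to $E_0$. So $\cF\mapsto I_\cF$ is a transformation on $\cP_A$, and it factors uniquely through $A$. As $A$ varies, this gives a vector $\psi$ with entries in $\cO^\wedge_{\cN,o}$ such that
\begin{equation}\label{eq:psi}
\eta_\cF^*\psi=I_\cF\quad\text{formally at }z,
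\end{equation}
for every polystable family $\cF$ with $\cF_z\simeq E_0$.

Next, let $\gamma:\Delta\to\cN$ be a holomorphic disc with $\gamma(0)=o$. Suppose that $\rho^{-1}(0)$ is open for all $(\cF,\rho)$ in $\cP_\Delta$. Then the characteristic functions of these sets form a transformation $\cP_\Delta\to\C$. Every point of $\Delta$ underlies an element of $\cP_\Delta$. So universality would make the characteristic function of $\{0\}$ holomorphic on $\Delta$, which is absurd. By curve selection, there is therefore a polystable family $\cF$ over a disc with
\begin{equation}\label{eq:lift}
\cF_0\simeq E_0,\qquad\eta_\cF=\gamma\rho,\qquad\rho(0)=0,\qquad\rho\not\equiv0.
\end{equation}
By \eqref{eq:psi} the series $\rho^*\gamma^*\psi$ converges, and hence so does $\gamma^*\psi$. Lemma~\ref{le:arcs} shows that $\psi$ is a holomorphic map on the germ $(\cN_\red,o)$.

Let $\beta\in V^G$ be the form with diagonal entries $b$ and $0$. As $\beta\wedge\beta=0$, the map $t\mapsto t\beta$ is an arc in $S$. Its restrictions to the fat points at $t=0$ define polystable families, because their only fiber is $E_0$. They yield a homomorphism $\cO_{\cN,o}\to\C[[t]]$. It factors through $\cO_{\cN_\red,o}$, and by \eqref{eq:psi} it takes $\psi$ to $(t\beta,0)$.

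Let $\cN'\subset(\cN_\red,o)$ be the reduced inverse image under $\psi$ of the line spanned by $(\beta,0)$. The homomorphism annihilates the equations of $\cN'$, hence also their radical, and it does not annihilate $\psi$. So $\psi\not\equiv0$ on $\cN'$. Choose an arc $\gamma$ in $\cN'$ with $\psi\gamma\not\equiv0$, and a family $\cF$ as in \eqref{eq:lift}. It is induced by an arc $\phi=(\tau\beta,x,y)$ at $0\in S$ with
$$
\tau(0)=0,\qquad\tau\not\equiv0,\qquad x\otimes y\equiv0.
$$

Thus $x\equiv0$ or $y\equiv0$, and $\phi$ is triangular. By \eqref{eq:kur}, the form $a\circ\phi$ is triangular with the same diagonal. So either every $\cF_t$ has the subbundle $L_{\tau(t)b}$ with quotient $L$, or every $\cF_t$ has the subbundle $L$ with quotient $L_{\tau(t)b}$. All $\cF_t$ are semistable. Hence $\re\tau$ does not change sign near $0$. This contradicts the open mapping theorem.
\end{proof}

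\begin{remark}
The necessity proof uses base change to discs and to fat points. It is not decided here whether a coarse moduli space that is not universal can exist for some $X$.

On the Hopf surface $X=(\C^2\setminus\{0\})/(z\sim2z)$ there is none in the category of all complex spaces. The line bundles on $X$ are the flat bundles $P_\lambda$, $\lambda\in\C^*$. The degree is a non-zero multiple of $\log|\lambda|$, and $H^1(X,P_{\pm i})=0$. Near a fiber of the form $P_\lambda\oplus P_{i\lambda}$, any family is therefore $P_{\lambda_1}\oplus P_{\lambda_2}$, with unique holomorphic functions $\lambda_1,\lambda_2$ whose ratio $\lambda_2/\lambda_1$ is close to $i$. In a polystable family this ratio has modulus one, so $u=\lambda_2/\lambda_1-i$ has value zero at all nearby points. The set of parameters with such fibers is thus open. It is also closed: along a convergent sequence the determinants converge, so $\lambda$ converges along a subsequence, and by semicontinuity the polystable limit contains $P_\lambda$ and $P_{i\lambda}$.

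Extension of $u$ by zero is therefore a transformation $\cP\to\C$. On a coarse moduli space it would give a function with all values zero, hence a locally nilpotent one. But $u=t$ for the family $P_1\oplus P_{i+t}$ over $\C[t]/(t^k)$, for every $k$.
\end{remark}

For a \ka\ metric the degree is topological. The space $\cM_{GIT}$ of \cite{BS1} is glued from the reductions of the spaces $M$ by means of the maps $j$, and it carries the topology of \he\ connections modulo unitary gauge transformations (see \cite[Sec.~1]{BS2}). Proposition~\ref{pr:chart} and Theorem~\ref{th:main} therefore give the following strengthening of \cite[Theorem~1]{BS2}.

\begin{corollary}\label{co:ka}
On a compact \ka\ manifold, $\cM_{GIT}$ is the reduction of the universal coarse moduli space $\fM$. The spaces $\cM_{GIT}$ and $\wh\cM_{GIT}$ are coarse moduli spaces of polystable bundles in the reduced and the weakly normal category respectively, with no assumption on the topology. The gauge theoretic topology equals the quotient topology induced by the holomorphic families of polystable bundles.
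\end{corollary}

\begin{thebibliography}{AKLM}

\bibitem[AKLM]{AKLM} D.~Alekseevsky, A.~Kriegl, M.~Losik, P.~W.~Michor: Lifting smooth curves over invariants for representations of compact Lie groups. Transform. Groups {\bf 5} (2000), 103--110.

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth: Existence of moduli spaces for algebraic stacks. Invent. Math. {\bf 234} (2023), 949--1038.

\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro, M.~Satriano: Root stack valuative criterion for good moduli spaces. arXiv:2507.08642.

\bibitem[Bi]{Bi} J.~Bingener: Offenheit der Versalit\"at in der analytischen Geometrie. Math. Z. {\bf 173} (1980), 241--281.

\bibitem[BS0]{BS0} N.~Buchdahl, G.~Schumacher: Polystability and the Hitchin-Kobayashi correspondence. arXiv:2002.03548. See also: Polystable bundles and representations of their automorphisms. Complex Manifolds {\bf 9} (2022), 78--113.

\bibitem[BS1]{BS1} N.~Buchdahl, G.~Schumacher: An analytic application of Geometric Invariant Theory. arXiv:2008.04625.

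\bibitem[BS2]{BS2} N.~Buchdahl, G.~Schumacher: An analytic application of Geometric Invariant Theory II: Coarse moduli spaces. arXiv:2108.03255.

\bibitem[Ch]{Ch} C.~Chevalley: On the theory of local rings. Ann. of Math. {\bf 44} (1943), 690--708.

\bibitem[Fi]{Fi} G.~Fischer: Complex Analytic Geometry. Lecture Notes in Math. {\bf 538}, Springer, 1976.

\bibitem[Fl]{Fl} H.~Flenner: Ein Kriterium f\"ur die Offenheit der Versalit\"at. Math. Z. {\bf 178} (1981), 449--473.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn: The Geometry of Moduli Spaces of Sheaves. 2nd ed., Cambridge University Press, 2010.

\bibitem[KN]{KN} G.~Kempf, L.~Ness: The length of vectors in representation spaces. In: Algebraic Geometry, Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem[Kin]{King} A.~D.~King: Moduli of representations of finite dimensional algebras. Quart. J. Math. Oxford {\bf 45} (1994), 515--530.

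\bibitem[Kir]{Kir} F.~Kirwan: Partial desingularisations of quotients of nonsingular varieties and their Betti numbers. Ann. of Math. {\bf 122} (1985), 41--85.

\bibitem[LY]{LY} J.~Li, S.-T.~Yau: Hermitian-Yang-Mills connection on non-K\"ahler manifolds. In: Mathematical Aspects of String Theory, World Scientific, 1987, 560--573.

\bibitem[LMR]{LMR} M.~Losik, P.~W.~Michor, A.~Rainer: A generalization of Puiseux's theorem and lifting curves over invariants. Rev. Mat. Complut. {\bf 25} (2012), 139--155.

\bibitem[LT]{LT} M.~L\"ubke, A.~Teleman: The Kobayashi-Hitchin Correspondence. World Scientific, 1995.

\bibitem[Lu1]{Lu1} D.~Luna: Slices \'etales. M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[Lu2]{Lu2} D.~Luna: Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif. Ann. Inst. Fourier {\bf 26} (1976), 33--49.

\bibitem[Mi]{Mi} K.~Miyajima: Kuranishi family of vector bundles and algebraic description of the moduli space of Einstein-Hermitian connections. Publ. Res. Inst. Math. Sci. {\bf 25} (1989), 301--320.

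\bibitem[Na]{Na} M.~Nagata: Local Rings. Interscience, 1962.

\bibitem[PT]{PT} M.~Pavel, M.~Toma: Moduli spaces of slope-semistable sheaves with reflexive Seshadri graduations. arXiv:2407.06819.

\bibitem[Ro]{Ro} M.~Roberts: A note on coherent $G$-sheaves. Math. Ann. {\bf 275} (1986), 573--582.

\bibitem[Sch]{Sch} G.~W.~Schwarz: The topology of algebraic quotients. In: Topological Methods in Algebraic Transformation Groups, Progr. Math. {\bf 80}, Birkh\"auser, 1989, 135--151.

\bibitem[Te]{Te} A.~Teleman: Families of holomorphic bundles. Commun. Contemp. Math. {\bf 10} (2008), 523--551. arXiv:0704.2629.

\bibitem[To]{To} Y.~Toda: Moduli stacks of semistable sheaves and representations of Ext-quivers. arXiv:1710.01841.

\bibitem[UY]{UY} K.~Uhlenbeck, S.-T.~Yau: On the existence of Hermitian-Yang-Mills connections in stable vector bundles. Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

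\end{thebibliography}

\end{document}
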